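\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\su}{\mathrm{su}}
\newcommand{\SU}{\mathrm{SU}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
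\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Almost Periodicity for NLS]{A Short Proof of Almost Periodicity for the Cubic Defocusing Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fillman, Li, Luki\'c and Zhou proved that the cubic defocusing NLS has a unique solution, almost periodic in space and time, for small analytic quasiperiodic data with Diophantine frequencies. They also proved this for almost periodic data whose Dirac spectrum is absolutely continuous and obeys Craig-type conditions. We give a short proof of both results.

The inverse spectral part rests on one identity: the derivative of a finite-gap solution with respect to an initial Dirichlet angle is a normalized entry of its Lax matrix. This gives a Lipschitz bound that is uniform in space, time and the number of gaps, and almost periodicity follows by compactness. No Abel map, Hardy space or infinite-dimensional flow is needed.

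The direct spectral part consists of one KAM lemma, proved in full, and the comparison principle for rotation numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the initial value problem
\begin{equation}\label{eq:nls}
iu_t=-u_{xx}+2|u|^2u,\qquad u(x,0)=\varphi(x),\qquad x\in\R,
\end{equation}
for almost periodic $\varphi$. Global well-posedness of \eqref{eq:nls} is classical in $L^2(\R)$ \cite{Ts} and $L^2(\T)$ \cite{Bo}. Global solutions with neither decay nor periodicity have recently been constructed in \cite{Kl,KWXZ}.

The equation is integrable \cite{ZS}, and its finite-gap solutions are quasiperiodic in both variables \cite{GH}. Deift \cite{De} asked, for KdV, whether almost periodic data always evolve almost periodically in time. The answer is positive under spectral hypotheses \cite{BDGL,EVY} and negative in general \cite{CKV,Fail}. For \eqref{eq:nls}, Fillman--Li--Luki\'c--Zhou \cite{FLLZ} obtained a positive answer for two classes of data. We reprove their two theorems by an elementary method.

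\subsection{Small quasiperiodic initial data}
Let $\T=\R/\Z$ and $\varphi(x)=\widetilde\varphi(\omega x)$, where $\widetilde\varphi:\T^d\to\C$ is analytic. Assume that for some $\kappa>0$ and $\tau>d$,
\begin{equation}\label{eq:dc}
|\langle n,\omega\rangle|\ge\kappa|n|^{-\tau}\qquad\text{for all } n\in\Z^d\setminus\{0\}.
\end{equation}
This is implied by the Diophantine condition of \cite{FLLZ}. The following is \cite[Theorem 1.1]{FLLZ}.

\begin{theorem}\label{thm:qp}
For each $h>0$ there is $\epsilon_0=\epsilon_0(d,\kappa,\tau,h)>0$ such that the following hold whenever \eqref{eq:dc} is satisfied and $\sup_{|\Im z|<h}|\widetilde\varphi(z)|<\epsilon_0$.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:nls} has a classical solution $u$ on $\R^2$, with $u,u_x,u_{xx},u_t$ bounded, of the form
\begin{equation}\label{eq:rep}
u(x,t)=\mathcal M(x\eta+t\eta^{(1)}),\qquad \mathcal M\in C(\T^\infty,\C),\quad \eta,\eta^{(1)}\in\R^\infty .
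\end{equation}
In particular, $u$ is almost periodic in $(x,t)$.
\item[(b)] Every solution $v$ of \eqref{eq:nls} on $\R\times[0,T]$ with $v,v_x\in L^\infty(\R\times[0,T])$ coincides with $u$.
\end{enumerate}
\end{theorem}

In \cite{FLLZ}, formula \eqref{eq:rep} is written on $\T^\infty\times\T$ and with an initial phase. The two forms are equivalent, by relabeling the circles and translating $\mathcal M$.

\subsection{Inverse spectral theory}
To a bounded continuous $\varphi$ one associates the Dirac operator
\[
\Lambda_\varphi=\begin{bmatrix}i&0\\0&-i\end{bmatrix}\frac{d}{dx}+\begin{bmatrix}0&\varphi\\ \overline\varphi&0\end{bmatrix}.
\]
Write its spectrum as $\sE=\R\setminus\bigcup_jG_j$, with gaps $G_j=(a_j,b_j)$, $j=1,2,\dots$. Put
\[
\gamma_j=b_j-a_j,\qquad \eta_{jk}=\dist(G_j,G_k),\qquad \ell_j=1+|a_j|+|b_j|,
\]
\begin{equation}\label{eq:Cj}
C_j=\sup_{\lambda\in G_j}\ \prod_{k\ne j}\left(1+\frac{\gamma_k}{\dist(\lambda,G_k)}\right)^{1/2}.
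\end{equation}
These are the constants $C_j$ of \cite{FLLZ}. Since $\Lambda_0$ has spectrum $\R$, we always have $\gamma_j\le2\|\varphi\|_\infty$. The definition of a reflectionless potential is recalled in Section~\ref{sec:weyl}.

\begin{theorem}\label{thm:refl}
Let $\varphi$ be bounded, continuous and reflectionless on its spectrum $\sE$. If
\begin{equation}\label{eq:sum}
\sum_j\ell_j^2\,C_j\gamma_j<\infty,
\end{equation}
then conclusions {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:qp} hold.
\end{theorem}

This gives \cite[Theorem 1.2]{FLLZ}, with only the first of its three Craig-type conditions.

\begin{coro}\label{cor:craig}
Let $\varphi$ be uniformly almost periodic, and let $\Lambda_\varphi$ have purely absolutely continuous spectrum $\sE$. If $\sum_j(1+\eta_{j1})C_j\gamma_j^{1/2}<\infty$, then conclusions {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:qp} hold.
\end{coro}

\begin{remark}\label{rem:ac}
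In \cite{FLLZ}, absolute continuity serves to conclude from Theorem~\ref{thm:BLY} below that $\varphi$ is reflectionless almost everywhere on $\sE$. We use it for the same purpose. We therefore read it as that inference requires: $\sE$ itself is an essential support of the absolutely continuous spectrum. Theorems~\ref{thm:qp} and~\ref{thm:refl} do not depend on this convention.
\end{remark}

The proof in \cite{FLLZ} constructs Dubrovin flows on an infinite-dimensional torus and analyzes them at gap edges. It then linearizes them by a generalized Abel map, using the theory of Widom domains \cite{SY,BLY2}. Li--Luki\'c \cite{LL} follow the same route for mKdV. Zhang \cite{Zh} recently gave a different proof of the inverse spectral theorem, based on Green potentials, local Toeplitz operators and the Direct Cauchy Theorem. His result covers the NLS hierarchy and all homogeneous spectra with finite gap moments, a generality we do not claim.

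Both approaches construct coordinates in which the motion is linear. We use instead that almost periodicity is a compactness property. Let $u_y$ be the finite-gap solution with gaps $G_1,\dots,G_N$ and initial Dirichlet angles $y_1,\dots,y_N$. We show that
\begin{equation}\label{eq:lip}
\sup_{(x,t)\in\R^2}|u_y(x,t)-u_{y'}(x,t)|\le2\sum_{j\le N}C_j\gamma_j\,|y_j-y_j'| .
\end{equation}
Every translate of $u_y$ is some $u_{y'}$. So the translates are totally bounded in $L^\infty(\R^2)$, uniformly in $N$, and this property survives the limit $N\to\infty$.

\subsection{Direct spectral theory}
To deduce Theorem~\ref{thm:qp}, we need only the following facts about the Lyapunov exponent $L$ and the rotation number $\rho$.

\begin{theorem}\label{thm:direct}
Under the hypotheses of Theorem~\ref{thm:qp}, there are $c,C>0$ such that:
\begin{enumerate}
\item[(a)] $L(\lambda)=0$ for all $\lambda\in\sE$;
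\item[(b)] $|\rho(\lambda)-\rho(\lambda')|\le C|\lambda-\lambda'|^{1/4}$ whenever $|\lambda-\lambda'|\le1$;
\item[(c)] on each gap $G$, we have $\rho=\pi\langle k,\omega\rangle$ for some $k\in\Z^d$ with $|G|\le2e^{-c|k|^{1/13}}$.
\end{enumerate}
Consequently, $\sE$ satisfies \eqref{eq:sum}.
\end{theorem}

These bounds are weaker than those of \cite{FLLZ}, and for that reason much easier to prove. We need no subordinacy theory, no reducibility at gap edges, no Moser--P\"oschel gap analysis and no Thouless formula. We do not reprove the supplementary results of \cite{FLLZ} on the Abel map, the spectral type and exponential decay of gaps, and we do not use them.

\subsection{Further discussion}
Most ingredients are classical. The polynomial Lax matrices and their commuting vector fields go back to Jacobi; see \cite{Mu}, and \cite{GH} for the AKNS case. That a squared eigenfunction generates the flow moving a single Dirichlet eigenvalue is familiar from \cite{MT,PT}. Commuting flows generated by Green's functions are also the main tool of \cite{KV}. Approximation by closing gaps is standard; see \cite{BDGL}. What we have not found in the literature is the estimate \eqref{eq:lip} and its use in place of the Abel map.

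Lemma~\ref{lem:kotani} is Kotani's argument \cite{Ko}; compare \cite{DJ}. The first step of Proposition~\ref{prop:approx} is spectral averaging, as in \cite{SW}. Lemma~\ref{lem:kam} is a crude form of Eliasson's iteration \cite{El}, which removes resonances as in \cite{MP}. H\"older and gap bounds were derived from such iterations in \cite{HA,LYZZ}, and bounds on $C_j$ were derived from these in \cite{BDGL}. Uniqueness is proved by a standard weighted energy estimate; see \cite{CKV} for the harder case of KdV.

\subsection{Outline of the paper}
Section~\ref{sec:back} states the background results that we quote. Section~\ref{sec:finite} proves \eqref{eq:lip}, and Section~\ref{sec:limit} passes to infinitely many gaps. Section~\ref{sec:kam} proves Theorem~\ref{thm:direct}. Section~\ref{sec:main} establishes uniqueness and completes the proofs.

\section{Background on Dirac Operators}\label{sec:back}

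\subsection{Almost periodic functions}\label{sec:ap}
A bounded continuous function $u$ on $\R^2$ is \emph{almost periodic} if its translates form a totally bounded subset of $L^\infty(\R^2)$. By the Bohr--Bochner theorem \cite[Chapter 4]{Fo}, such a function is a uniform limit of trigonometric polynomials.

It then has the form \eqref{eq:rep}. Indeed, list the frequencies of these polynomials as $2\pi(\eta_n,\eta_n^{(1)})$, $n\ge1$. Each polynomial equals $Q(x\eta+t\eta^{(1)})$ for some $Q\in C(\T^\infty)$. The functions $Q$ converge uniformly on the closure of $\{x\eta+t\eta^{(1)}\}$, and Tietze's theorem extends their limit to $\T^\infty$.

\subsection{Weyl functions}\label{sec:weyl}
The equation $\Lambda_\varphi\psi=z\psi$ reads
\begin{equation}\label{eq:U}
\psi'=U(z)\psi,\qquad U(z)=i\begin{bmatrix}-z&\varphi\\-\overline\varphi&z\end{bmatrix}.
\end{equation}
For $z\in\C_+$, let $\psi^\pm$ be nonzero solutions that are square integrable at $\pm\infty$. The Schur functions $s_+(z,x)=\psi_1^+/\psi_2^+$ and $s_-(z,x)=\psi_2^-/\psi_1^-$ are analytic in $z$, obey $|s_\pm|<1$, and solve
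\begin{equation}\label{eq:ric}
s_+'=i\varphi-2izs_++i\overline\varphi s_+^2,\qquad s_-'=-i\overline\varphi+2izs_--i\varphi s_-^2 .
\end{equation}
Replacing $\varphi$ by $e^{i\beta}\varphi$ preserves the spectrum and multiplies $s_\pm$ by $e^{\pm i\beta}$. The Weyl functions are
\[
m_\pm(z)=i\,\frac{1+s_\pm(z,0)}{1-s_\pm(z,0)}.
\]
We use three standard facts; see \cite{CG} for the first two.
\begin{enumerate}
\item[(W1)] The $m_\pm$ are Herglotz functions, and $m_\pm(z)\to i$ as $z\to i\infty$. They continue meromorphically through each gap and are real there. In a gap, $m_++m_-$ has no zero and $m_+,m_-$ have no common pole, since either would produce an eigenvalue.
\item[(W2)] (Borg--Marchenko) The pair $m_\pm$ determines $\varphi$.
\item[(W3)] If $\Im z>\|\varphi\|_\infty$, then $s_\pm$ is the only solution of its equation \eqref{eq:ric} on $\R$ that is bounded by $1$. The functions $s_\pm$ depend continuously on $\varphi$ under bounded, locally uniform convergence.
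\end{enumerate}
For (W3), the difference $w$ of two such solutions obeys $\pm|w|'\ge2(\Im z-\|\varphi\|_\infty)|w|$, so it vanishes. Continuity then follows from the Arzel\`a--Ascoli and Vitali theorems.

We call $\varphi$ \emph{reflectionless} on a set if $s_-(\lambda+i0,0)=\overline{s_+(\lambda+i0,0)}$ for a.e.\ $\lambda$ in that set. Equivalently, $m_-=-\overline{m_+}$ a.e.\ there. Let $\cR(\sE)$ be the set of bounded continuous potentials with spectrum $\sE$ that are reflectionless on $\sE$. The following version of Remling's theorem is needed only for Corollary~\ref{cor:craig}.

\begin{theorem}[\cite{BLY1}]\label{thm:BLY}
A uniformly almost periodic potential is reflectionless on an essential support of its absolutely continuous spectrum.
\end{theorem}

\subsection{Rotation number and Lyapunov exponent}
Elements of $\su(1,1)$ have the form
\[
A=\begin{bmatrix}-i\xi&\zeta\\ \overline\zeta&i\xi\end{bmatrix},\qquad \xi\in\R,\quad \zeta=\zeta(A)\in\C,
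\]
and have operator norm $|\xi|+|\zeta|$. Put $J=\diag(-i,i)$.

Let $\omega$ be rationally independent and let $\cA:\T^d\to\su(1,1)$ be continuous. For a nonzero solution $\psi=(\overline w,w)$ of $\psi'=\cA(\theta+\omega x)\psi$, the angle $\phi=\arg w$ obeys $\phi'=\xi+\Im(\overline\zeta e^{-2i\phi})$. The \emph{rotation number} $\rot(\cA)=\lim_{x\to\infty}\phi(x)/x$ exists and is independent of $\theta$ and $\psi$ \cite{JM}. Comparison for this scalar equation gives
\begin{equation}\label{eq:comp}
\rot(\cA-sJ)\le\rot(\cA+F)\le\rot(\cA+sJ)\qquad\text{if }\|F\|_\infty\le s.
\end{equation}
For a constant matrix,
\begin{equation}\label{eq:rotconst}
\rot(A)=\sgn(\xi)\sqrt{\max(\xi^2-|\zeta|^2,0)}.
\end{equation}

Now let $\varphi_\theta(x)=\widetilde\varphi(\theta+\omega x)$, regard $U(z)$ as a function on $\T^d$, and put $\rho(\lambda)=\rot(U(\lambda))$. By \eqref{eq:comp}, $\rho$ is nondecreasing and $|\rho(\lambda)-\lambda|\le\|\widetilde\varphi\|_\infty$.

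\begin{theorem}[\cite{GJ,Jo}]\label{thm:johnson}
The spectrum $\sE$ of $\Lambda_{\varphi_\theta}$ does not depend on $\theta$. A real $\lambda$ lies outside $\sE$ if and only if $\rho$ is constant near $\lambda$.
\end{theorem}

In particular, $\rho$ takes different values on different gaps. Let $\Av$ denote the average over $\theta$, and let $\mathbf T(z,x,\theta)$ be the fundamental matrix of \eqref{eq:U}. The \emph{Lyapunov exponent}
\[
L(z)=\lim_{x\to\infty}\frac1x\Av\log\|\mathbf T\|=\inf_{x>0}\frac1x\Av\log\|\mathbf T\|
\]
is nonnegative and upper semicontinuous on $\C$.

\begin{lemma}[Kotani]\label{lem:kotani}
If $L=0$ on $\sE$, then $\varphi_\theta\in\cR(\sE)$ for a.e.\ $\theta$.
\end{lemma}

\begin{proof}
Let $z=\lambda+i\delta\in\C_+$. By (W3), $s_\pm$ are continuous functions of $\theta+\omega x$ with values in the open unit disk. Hence $\psi^\pm$ are uniformly transversal, and $\psi^\pm$ decays at $\pm\infty$ at the exponential rate $L(z)$. From \eqref{eq:U},
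\[
(|\psi_2|^2-|\psi_1|^2)'=-2\delta|\psi|^2,\qquad(\log\psi_2^+)'=iz-i\overline\varphi s_+ .
\]
Taking logarithmic growth rates gives
\[
L=\delta\,\Av\frac{1+|s_\pm|^2}{1-|s_\pm|^2},\qquad L=-\Re\Av(iz-i\overline\varphi s_+).
\]
By \eqref{eq:ric},
\[
\left(\frac{s_-\,\partial_zs_+}{1-s_+s_-}\right)'=-i\overline\varphi\,\partial_zs_+-\frac{2is_+s_-}{1-s_+s_-},
\]
and the left side has average zero. Therefore $\partial_\delta L=\Av\Re\frac{1+s_+s_-}{1-s_+s_-}$. Subtract this from the mean of the two expressions for $L/\delta$:
\[
\frac L\delta-\partial_\delta L=\Av\,\frac{(1-|s_+s_-|^2)\,|s_+-\overline{s_-}|^2}{(1-|s_+|^2)(1-|s_-|^2)\,|1-s_+s_-|^2}\ge\frac14\,\Av|s_+-\overline{s_-}|^2 .
\]
The positive harmonic function $\partial_\delta L$ has a finite limit as $\delta\downarrow0$ for a.e.\ $\lambda$. If also $\lambda\in\sE$, then $L(\lambda+i\delta)\to0$ by semicontinuity, so $L/\delta$ has the same limit. Fatou's lemma and Fubini's theorem finish the proof.
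\end{proof}

\section{Commuting Flows on Finite-Gap Tori}\label{sec:finite}

In this section and the next, $\sE$ is a fixed set obeying \eqref{eq:sum}. Since each $C_j$ is finite, the closed gaps $\overline{G_j}$ are pairwise disjoint. We keep the first $N$ of them and put
\[
P(z)=\prod_{j\le N}(z-a_j)(z-b_j),\qquad P_j(z)=\frac{P(z)}{(z-a_j)(z-b_j)} .
\]
Note that $P_j>0$ on $\overline{G_j}$. The root $\sqrt{P(z)}\sim z^N$ is taken holomorphic off these $N$ closed gaps. If $\sE$ has finitely many gaps, then ``$N\to\infty$'' means that $N$ is their number. For $N=0$, the construction below gives the zero solution.

\subsection{The isospectral torus}
Consider the affine space of matrix polynomials
\[
M(z)=\begin{bmatrix}-g(z)&f(z)\\-f^\sharp(z)&g(z)\end{bmatrix},\qquad f=p+iq,\quad f^\sharp=p-iq,
\]
where $g,p,q$ are real polynomials, $g$ is monic of degree $N$, and $\deg p,\deg q<N$. Put $D=g-p$. Let $\cT_N$ consist of those $M$ for which
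\begin{equation}\label{eq:det}
-\det M=g^2-p^2-q^2=D\,(g+p)-q^2=P
\end{equation}
and $g$ changes sign across each $\overline{G_j}$, $j\le N$.

At real points outside these closed gaps, \eqref{eq:det} gives $|g|>|p|$, so $g$ and $D$ are nonzero and have the same sign. Thus the sign condition may equally be imposed on $D$. It says that $g$ and $D$ each have exactly one zero in each closed gap.

Let $\mu_j\in\overline{G_j}$ be the zeros of $D$. Since $q(\mu_j)^2=-P(\mu_j)$, there is a unique $y\in\cD_N:=(\R/2\pi\Z)^N$ with
\begin{equation}\label{eq:y}
\mu_j=\frac{a_j+b_j}2+\frac{\gamma_j}2\cos y_j,\qquad q(\mu_j)=\frac{\gamma_j}2\sqrt{P_j(\mu_j)}\,\sin y_j ,
\end{equation}
where the root is positive. Conversely, any $y$ determines $D$, then $q$ by Lagrange interpolation, and then the monic polynomial $g+p=(P+q^2)/D$. So we have a smooth bijection $y\mapsto M_y$ from $\cD_N$ onto $\cT_N$. In particular, $\cT_N$ is compact.

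\begin{lemma}\label{lem:bound}
For $M\in\cT_N$, $j\le N$ and $\lambda\in\overline{G_j}$, both $|g(\lambda)|$ and $|f(\lambda)|$ are at most $2C_j\gamma_j\sqrt{P_j(\lambda)}$.
\end{lemma}

\begin{proof}
If $k\ne j$ and $\mu\in\overline{G_k}$, then
\begin{equation}\label{eq:factor}
\left(\frac{|\lambda-\mu|}{\sqrt{(\lambda-a_k)(\lambda-b_k)}}\right)^{\pm1}\le\left(1+\frac{\gamma_k}{\dist(\lambda,G_k)}\right)^{1/2}.
\end{equation}
Applying this to the zeros of $g$ gives $|g|\le C_j\gamma_j\sqrt{P_j}$ on $\overline{G_j}$. There we also have $|f|^2=g^2-P\le g^2+\gamma_j^2P_j/4$, and $C_j\ge1$.
\end{proof}

\subsection{The flows}
For real $\lambda$, define a vector field on the affine space by
\[
X_\lambda M(z)=\frac{i\,[M(\lambda),M(z)]}{z-\lambda}.
\]
In components,
\begin{equation}\label{eq:X}
X_\lambda f(z)=2i\,\frac{f(\lambda)g(z)-g(\lambda)f(z)}{z-\lambda},\qquad
X_\lambda D(z)=2\,\frac{q(\lambda)D(z)-D(\lambda)q(z)}{z-\lambda}.
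\end{equation}
These are polynomials of degree less than $N$ in both $z$ and $\lambda$. The fields commute: writing $M^\lambda=M(\lambda)$, the Jacobi identity gives
\[
(X_\nu X_\lambda-X_\lambda X_\nu)M^z=\frac{[[M^\lambda,M^\nu],M^z]+[M^\nu,[M^\lambda,M^z]]-[M^\lambda,[M^\nu,M^z]]}{(z-\lambda)(z-\nu)}=0 .
\]
The flow of any real linear combination of the $X_\lambda$ preserves $\det M(z)$. Starting in $\cT_N$, it therefore preserves the sign of $g$ outside the closed gaps. So it leaves $\cT_N$ invariant, and exists there for all time.

Now expand at infinity:
\[
\frac{M(z)}{\sqrt{P(z)}}=\sum_{n\ge0}M_nz^{-n},\qquad-\frac{X_\lambda}{\sqrt{P(\lambda)}}=\sum_{n\ge0}X^{(n)}\lambda^{-n-1}.
\]
Let $g_n,f_n$ be the entries of $M_n$. Then $g_0=1$, $f_0=0$, and $f_1$ is the coefficient of $z^{N-1}$ in $f$. On $\cT_N$, \eqref{eq:det} gives $g_1=0$ and $g_2=|f_1|^2/2$. Each $X^{(n)}$ is a real linear combination of the $X_\lambda$ with constant coefficients, and
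\begin{equation}\label{eq:lax}
X^{(n)}M(z)=i\,[M_0z^n+M_1z^{n-1}+\dots+M_n,\,M(z)].
\end{equation}
The top coefficient in \eqref{eq:X} gives
\begin{equation}\label{eq:Xf1}
X_\lambda f_1=2if(\lambda),\qquad\text{hence}\qquad X^{(n)}f_1=-2if_{n+1}.
\end{equation}
Moreover, $X^{(1)}f=2i(f_1g-zf)$ on $\cT_N$, so $X^{(1)}f_2=i|f_1|^2f_1-2if_3$.

Let $M_y(z;x,t)$ be the image of $M_y$ under $\Phi_{x,t}=\exp(xX^{(1)}+2tX^{(2)})$. Let $u_y(x,t)$ be its coefficient $f_1$. For $u=u_y$, the preceding identities say that
\begin{equation}\label{eq:derivs}
u_x=-2if_2,\qquad u_t=-4if_3,\qquad u_{xx}=2|u|^2u-4f_3 .
\end{equation}
Hence $u_y$ solves the NLS. Since $\Phi$ is an action of $\R^2$ on $\cT_N$, every translate of $u_y$ equals $u_{y'}$ for some $y'\in\cD_N$.

\begin{lemma}\label{lem:weyl}
The Weyl functions of $u_y(\cdot,0)$ are $m_\pm=(i\sqrt P\mp q)/D$, where $q$ and $D$ are those of $M_y$.
\end{lemma}

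\begin{proof}
For large $|z|$, the functions $\tilde s_+=f/(g+\sqrt P)$ and $\tilde s_-=f^\sharp/(g+\sqrt P)$ are bounded by $1$ on $\cT_N$. By \eqref{eq:det}, the vectors $(\tilde s_+,1)$ and $(1,\tilde s_-)$ are eigenvectors of $M(z)$ with eigenvalues $\pm\sqrt P$.

For $n=1$, equation \eqref{eq:lax} reads $\partial_xM=[U,M]$, where $U$ has potential $u_y$. So the eigenlines of $M$ are transported by \eqref{eq:U}, and $\tilde s_\pm$ solve \eqref{eq:ric}. By (W3), $\tilde s_\pm=s_\pm$ for large $\Im z$. Finally, \eqref{eq:det} gives $(1+\tilde s_\pm)/(1-\tilde s_\pm)=(\sqrt P\pm iq)/D$, and the formula extends to $\C_+$ by analyticity.
\end{proof}

\subsection{Estimates uniform in the number of gaps}
The next identity is the center of the proof.

\begin{prop}\label{prop:key}
Let $\mu_j$ be given by \eqref{eq:y}, and let $f_y(z;x,t)$ be the upper right entry of $M_y(z;x,t)$. Then
\begin{equation}\label{eq:key}
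\frac{\partial u_y(x,t)}{\partial y_j}=\frac{i\,f_y(\mu_j;x,t)}{\sqrt{P_j(\mu_j)}}\qquad\text{for all }(x,t)\in\R^2 .
\end{equation}
Consequently, \eqref{eq:lip} holds, with $|y_j-y_j'|$ the distance in $\R/2\pi\Z$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:coord}
X_{\mu_j}M_y=2\sqrt{P_j(\mu_j)}\;\partial_{y_j}M_y .
\end{equation}
By continuity in $y$, we may assume that $q(\mu_k)\ne0$ for all $k$. Both sides are variations of $M$ that preserve \eqref{eq:det}, so both satisfy
\[
\dot D\,(g+p)+D\,(\dot g+\dot p)=2q\dot q .
\]
Such a variation is determined by $\dot D$. Indeed, $\dot D=0$ forces $\dot q(\mu_k)=0$ for all $k$, so $\dot q=0$, and then $\dot g+\dot p=0$. By \eqref{eq:X} and \eqref{eq:y},
\[
X_{\mu_j}D=2q(\mu_j)\,\frac{D(z)}{z-\mu_j},\qquad\partial_{y_j}D=\frac{\gamma_j}2\sin y_j\,\frac{D(z)}{z-\mu_j}.
\]
In view of \eqref{eq:y}, this proves \eqref{eq:coord}.

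For each fixed $\lambda$, commutativity means that the differential of $\Phi_{x,t}$ carries $X_\lambda$ to $X_\lambda$. Apply this to \eqref{eq:coord}, with $\lambda$ equal to the number $\mu_j$. Reading off the coefficient $f_1$ by \eqref{eq:Xf1} gives \eqref{eq:key}. Since $M_y(\cdot\,;x,t)\in\cT_N$, Lemma~\ref{lem:bound} bounds \eqref{eq:key} by $2C_j\gamma_j$. Integration in $y$ gives \eqref{eq:lip}.
\end{proof}

\begin{lemma}\label{lem:equi}
The functions $u_y$, $\partial_xu_y$, $\partial_x^2u_y$ and $\partial_tu_y$ are bounded and equicontinuous on $\R^2$, uniformly in $N$ and $y$.
\end{lemma}

\begin{proof}
By \eqref{eq:derivs}, it suffices to treat $f_1,f_2,f_3$. Collapsing a large circle onto the gaps gives, for $n=0,1,2$,
\[
f_{n+1}=\frac1{2\pi i}\oint\frac{z^nf(z)}{\sqrt{P(z)}}\,dz=\sum_{j\le N}\pm\frac1\pi\int_{G_j}\frac{\lambda^nf(\lambda)}{\sqrt{|P(\lambda)|}}\,d\lambda .
\]
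Since $\int_{G_j}\sqrt{P_j/|P|}\,d\lambda=\pi$, Lemma~\ref{lem:bound} bounds the $j$th term by $2\ell_j^2C_j\gamma_j$. By \eqref{eq:sum}, the sums are uniformly bounded and have uniformly small tails.

In particular, $M_1$ and $M_2$ are uniformly bounded. So \eqref{eq:lax} gives $\|\partial_xM(\lambda)\|+\|\partial_tM(\lambda)\|\le C\ell_j^2\|M(\lambda)\|$ on $G_j$. By Lemma~\ref{lem:bound} again, the $j$th term is Lipschitz in $(x,t)$, with a constant independent of $N$ and $y$. Together with the tail bound, this gives equicontinuity.
\end{proof}

\section{Reflectionless Initial Data}\label{sec:limit}

Let $\cU$ be the closure of the set of all $u_y$, over all $N$ and $y\in\cD_N$, under locally uniform convergence on $\R^2$. Put $\cU_0=\{u(\cdot,0):u\in\cU\}$.

\begin{prop}\label{prop:ap}
The sets $\cU$ and $\cU_0$ are compact under locally uniform convergence. Every $u\in\cU$ is an almost periodic classical solution of the NLS, with $u,u_x,u_{xx},u_t$ bounded.
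\end{prop}

\begin{proof}
Everything except almost periodicity follows from Lemma~\ref{lem:equi} and the Arzel\`a--Ascoli theorem.

Given $\epsilon>0$, choose $n$ with $2\pi\sum_{j>n}C_j\gamma_j<\epsilon/2$, and cut each of the first $n$ circles into finitely many short arcs. By \eqref{eq:lip}, this divides every $\cD_N$ into at most $m$ cells, on each of which $\|u_y-u_{y'}\|_\infty\le\epsilon$. The number $m=m(\epsilon)$ does not depend on $N$.

Thus, among any $m+1$ translates of a function $u_y$, two are within $\epsilon$ of each other in $L^\infty(\R^2)$. The same holds for a pointwise limit $u$ of such functions: fix the $m+1$ translations and pass to a subsequence along which the same pair occurs. Hence the translates of $u$ are totally bounded.
\end{proof}

\begin{prop}\label{prop:approx}
$\cR(\sE)\subseteq\cU_0$.
\end{prop}

\begin{proof}
Let $\varphi\in\cR(\sE)$.

\emph{Step 1: removing singular spectrum.} We have $|s_\pm(\lambda+i0,0)|<1$ for a.e.\ $\lambda\in\sE$. Otherwise the nonzero bounded analytic function $1-s_+s_-$ would have zero boundary values on a set of positive measure.

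Let $m_\pm^\beta$ be the Weyl functions of $e^{i\beta}\varphi\in\cR(\sE)$, and let $\nu_\pm^\beta$ be their Herglotz measures. Whenever $|s_\pm|<1$, the mean over $\beta\in[0,2\pi]$ of
\[
\Im m_\pm^\beta=\Re\frac{1+e^{\pm i\beta}s_\pm}{1-e^{\pm i\beta}s_\pm}
\]
equals $1$. Applied in $\C_+$, this shows that the mean of $\nu_\pm^\beta$ is $d\lambda/\pi$. Applied to boundary values, it shows that on $\sE$ the absolutely continuous parts already have mean $d\lambda/\pi$.

So for a.e.\ $\beta$, the measures $\nu_\pm^\beta$ have no singular part on $\sE$. These $\beta$ accumulate at $0$, and $\cU_0$ is closed. We may therefore assume that $\beta=0$ has this property.

\emph{Step 2: the Weyl functions of $\varphi$.} The Herglotz function $H=(m_++m_-)/2$ has argument $\pi/2$ a.e.\ on $\sE$. By (W1), in $G_j$ it is real, free of zeros and increasing between poles. So there is $\mu_j\in\overline{G_j}$ with $H>0$ on $(a_j,\mu_j)$ and $H<0$ on $(\mu_j,b_j)$. If $\mu_j\in G_j$, it is the only pole in $G_j$; otherwise there is none. The exponential Herglotz representation, with $\sum\gamma_j<\infty$ and $H(i\infty)=i$, gives
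\begin{equation}\label{eq:H}
H(z)=i\prod_j\frac{\sqrt{(z-a_j)(z-b_j)}}{z-\mu_j}.
\end{equation}

Let $r_j$ be the residue of $(m_--m_+)/2$ at $\mu_j$ if $\mu_j\in G_j$, and let $r_j=0$ otherwise. A pole of $H$ is a pole of exactly one of $m_\pm$, so \eqref{eq:H} and \eqref{eq:factor} give
\begin{equation}\label{eq:res}
|r_j|=\sqrt{(\mu_j-a_j)(b_j-\mu_j)}\,\prod_{k\ne j}\frac{\sqrt{(\mu_j-a_k)(\mu_j-b_k)}}{|\mu_j-\mu_k|}\le C_j\gamma_j .
\end{equation}
The absolutely continuous parts of the measures of $m_+$ and $m_-$ agree, because $\varphi$ is reflectionless. By Step 1, the remaining parts are the point masses in the gaps. Since $m_\pm(i\infty)=i$, the Herglotz representations give
\begin{equation}\label{eq:m}
m_\pm(z)=H(z)\mp\sum_j\frac{r_j}{z-\mu_j}.
\end{equation}

\emph{Step 3: approximation.} Choose $y^N\in\cD_N$ with the zeros $\mu_1,\dots,\mu_N$. Choose the signs of $\sin y_j^N$ so that $r_j^N:=q(\mu_j)/D'(\mu_j)$ has the sign of $r_j$. By \eqref{eq:y}, $|r_j^N|$ is the expression in \eqref{eq:res} with the product restricted to $k\le N$. Thus $r_j^N\to r_j$ and $|r_j^N|\le C_j\gamma_j$.

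By Lemma~\ref{lem:weyl}, the Weyl functions of $u_{y^N}(\cdot,0)$ are
\[
\frac{i\sqrt{P(z)}}{D(z)}\mp\sum_{j\le N}\frac{r_j^N}{z-\mu_j}.
\]
They converge to \eqref{eq:m} on $\C_+$, by \eqref{eq:H} and dominated convergence. A subsequence of $u_{y^N}$ converges to some $u\in\cU$. By (W3), the Weyl functions of $u(\cdot,0)$ are $m_\pm$. By (W2), $u(\cdot,0)=\varphi$.
\end{proof}

\section{Almost Reducibility and its Spectral Applications}\label{sec:kam}

\subsection{Almost reducibility}
For matrix functions on $\T^d$, use the submultiplicative norm
\[
|F|_r=\sum_{n\in\Z^d}\|\widehat F(n)\|e^{r|n|},
\]
and write $\partial_\omega=\langle\omega,\nabla\rangle$. The substitution $\psi=B\tilde\psi$ \emph{conjugates} the system $\cA$ to $B^{-1}\cA B-B^{-1}\partial_\omega B$.

Our conjugacies are products of three kinds of factors: constants in $\SU(1,1)$, exponentials $e^Y$ with $Y:\T^d\to\su(1,1)$, and rotations $Z_n=e^{\pi\langle n,\theta\rangle J}$ with $n\in\Z^d$. They are periodic up to sign, so conjugated systems are again defined on $\T^d$. They also satisfy $\|B^{-1}\|=\|B\|$.

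The \emph{degree} of $B$ is the sum $k$ of the indices of its rotations. Factors of the first two kinds change the angle $\phi$ by a bounded amount. So conjugation by $B$ subtracts $\pi\langle k,\omega\rangle$ from the rotation number of any system. It does not change the Lyapunov exponent.

\begin{lemma}\label{lem:kam}
Let $r>0$, and let $\delta>0$ be smaller than a suitable absolute constant. Put $\sigma=\delta^{1/100}$ and $K=r^{-1}\log(1/\delta)$, and assume that $|\langle n,\omega\rangle|\ge\sigma$ for $0<|n|\le2K$. Let $A\in\su(1,1)$ and $F:\T^d\to\su(1,1)$ satisfy $|\zeta(A)|\le1$ and $|F|_r\le\delta$.

Then some $B$, with degree $|k|\le K$ and $\|B\|_\infty\le1/\sigma$, conjugates $A+F$ to $A_++F_+$, where $A_+$ is constant and
\[
|\zeta(A_+)|\le|\zeta(A)|+\delta^{1/2},\qquad|F_+|_{r/100}\le\delta^{3/2}.
\]
\end{lemma}

\begin{proof}
All constants $C$ in this proof are absolute; in particular, they do not depend on $\|A\|$. Put $r'=r/100$, so that $e^{r'K}=1/\sigma$. Split $F=F^{\rm lo}+F^{\rm hi}$, where $F^{\rm lo}$ contains the modes $|n|\le K$. Then $|F^{\rm hi}|_{r'}\le\delta^2/\sigma$. Let $\alpha=\rot(A)$.

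If $|\alpha-\pi\langle n,\omega\rangle|\ge\sigma$ for all $0<|n|\le K$, put $B'=I$ and $A'=A$.

Otherwise, pick $n$ violating this inequality. Then $|\alpha|\ge2\sigma$, so $A$ is elliptic. It satisfies $S^{-1}AS=\alpha J$ for some $S\in\SU(1,1)$ with
\[
\|S\|^2=\frac{|\xi|+|\zeta|}{|\alpha|}\le1+\frac2{|\alpha|}\le\frac2\sigma .
\]
Put $B'=SZ_n$ and $A'=(\alpha-\pi\langle n,\omega\rangle)J$, so that $|\rot(A')|<\sigma$. Conjugation by $Z_n$ shifts the modes of the off-diagonal entries by $\pm n$.

In both cases, $B'$ conjugates $A+F^{\rm lo}+F^{\rm hi}$ to $A'+V+W$, where $V$ is a trigonometric polynomial and
\[
|\zeta(A')|\le|\zeta(A)|,\qquad|V|_{r'}\le C\sigma^{-2}\delta,\qquad|W|_{r'}\le C\sigma^{-3}\delta^2 .
\]
Every nonzero mode $m$ of $V$ has $|m|\le K$ in the first case and $|m|\le2K$ in the second. In either case,
\[
|\langle m,\omega\rangle|\ge\sigma,\qquad|\pi\langle m,\omega\rangle\pm\rot(A')|\ge\sigma .
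\]

The eigenvalues of $\ad A'$ are either all real or equal to $0,\pm2i\rot(A')$. So the three eigenvalues of $2\pi i\langle m,\omega\rangle-\ad A'$ on traceless matrices have modulus at least $\sigma$. Also, $A'$ is unitarily similar to a triangular matrix whose off-diagonal entry has modulus at most $2|\zeta(A')|\le2$, as one sees by comparing Hilbert--Schmidt norms. In the corresponding basis, $\ad A'$ is triangular with bounded off-diagonal entries. Hence $\|(2\pi i\langle m,\omega\rangle-\ad A')^{-1}\|\le C\sigma^{-3}$.

We can therefore solve
\[
\partial_\omega Y-[A',Y]=V-\widehat V(0),\qquad|Y|_{r'}\le C\sigma^{-5}\delta,
\]
with $Y$ supported on the nonzero modes of $V$. This solution is unique, and so takes values in $\su(1,1)$. Differentiating $e^{-sY}A'e^{sY}-e^{-sY}\partial_\omega e^{sY}$ in $s$ shows that
\[
e^{-Y}A'e^Y-e^{-Y}\partial_\omega e^Y=A'-\int_0^1e^{-sY}\bigl(V-\widehat V(0)\bigr)e^{sY}\,ds .
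\]
Thus $B=B'e^Y$ conjugates $A+F$ to $A_++F_+$, where $A_+=A'+\widehat V(0)$ and
\[
|F_+|_{r'}\le C|Y|_{r'}|V|_{r'}+C|W|_{r'}\le C\sigma^{-7}\delta^2 .
\]
Finally, $\|\widehat V(0)\|\le C\sigma^{-2}\delta$ and $\|B\|_\infty\le C\sigma^{-1/2}$. For small $\delta$, these three bounds give the lemma.
\end{proof}

\begin{prop}\label{prop:ar}
Under the hypotheses of Theorem~\ref{thm:qp}, there is a small $\delta_0>0$ with the following property. Put $\delta_j=\delta_0^{(3/2)^j}$. For every $\lambda\in\R$ and $j\ge0$, some $B_j$ of degree $k_j$ conjugates $U(\lambda)$ to $A_j+F_j$, where $A_j$ is constant, $k_0=0$, and
\[
|\zeta(A_j)|\le1,\qquad\|F_j\|_\infty\le\delta_j,\qquad\|B_j\|_\infty^2\le\delta_j^{-1/25},\qquad|k_j|\le C\log^{13}(1/\delta_j).
\]
The constants $\delta_0$ and $C$ depend only on $d,\kappa,\tau,h$.
\end{prop}

\begin{proof}
Write $U(\lambda)=A_0+F_0$ with $A_0=\lambda J$, and let $B_0=I$. By analyticity, $|F_0|_{r_0}\le C(d,h)\epsilon_0=:\delta_0$ for some $r_0=r_0(d,h)>0$. Iterate Lemma~\ref{lem:kam} with $\delta=\delta_j$ and $r=100^{-j}r_0$.

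Since $150<(3/2)^{13}$, the truncation orders satisfy $K_j=150^jK_0\le r_0^{-1}\log^{13}(1/\delta_j)$. If $\epsilon_0$ is small, then $\kappa(2K_j)^{-\tau}\ge\delta_j^{1/100}$ for all $j$, and $\sum_j\delta_j^{1/2}\le1$. By \eqref{eq:dc} and $\zeta(A_0)=0$, the lemma applies at every step. The bounds on $B_j$ and $k_j$ follow from $\prod_{i<j}\delta_i\ge\delta_j^2$ and $\sum_{i<j}K_i\le K_j$.
\end{proof}

\subsection{Lyapunov exponent and gap estimates}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Fix $\lambda$, and let $\xi,\zeta$ be the entries of $A_j$. The matrix $B_j$ conjugates $U(\lambda')$ to $A_j+F_j+(\lambda'-\lambda)B_j^{-1}JB_j$. So by \eqref{eq:comp},
\begin{equation}\label{eq:sand}
\rot(A_j-sJ)\le\rho(\lambda')-\pi\langle k_j,\omega\rangle\le\rot(A_j+sJ)\qquad\text{if }s\ge\delta_j+|\lambda'-\lambda|\,\delta_j^{-1/25}.
\end{equation}

(a) Suppose $|\xi|\le|\zeta|-2\delta_j$. By \eqref{eq:rotconst}, both bounds in \eqref{eq:sand} vanish for $s=2\delta_j$. Then $\rho$ is constant near $\lambda$, so $\lambda\notin\sE$ by Theorem~\ref{thm:johnson}.

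For $\lambda\in\sE$ we therefore have $|\zeta|^2-\xi^2\le4\delta_j$. So the eigenvalues of $A_j$ have real parts at most $2\delta_j^{1/2}$ in modulus. Make $A_j$ triangular by a unitary conjugation. Then use a constant diagonal conjugation to multiply its off-diagonal entry by $\delta_j^{1/2}$; this enlarges $F_j$ by a factor at most $C\delta_j^{-1/2}$. The resulting system is a purely imaginary diagonal matrix plus $O(\delta_j^{1/2})$. Hence $L(\lambda)\le C\delta_j^{1/2}$ for every $j$, and $L(\lambda)=0$.

(b) By subdivision, we may assume that $0<|\lambda'-\lambda|\le\delta_0^{1/2}$. Choose $j\ge1$ with
\[
\delta_j^{1/2}<|\lambda'-\lambda|\le\delta_{j-1}^{1/2}=\delta_j^{1/3}.
\]
With $s=2\delta_j^{1/4}$, the bounds \eqref{eq:sand} apply to both $\rho(\lambda')$ and $\rho(\lambda)$. By \eqref{eq:rotconst} and $|\zeta|\le1$, these bounds differ by at most $Cs^{1/2}\le C|\lambda'-\lambda|^{1/4}$.

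(c) Let $\lambda$ be the midpoint of $G$, and let $j$ be the least index with $2\delta_j^{1/2}<|G|$. For $|s|\le\delta_j$, the matrix $B_j$ conjugates
\[
U(\lambda)+B_j(sJ-F_j)B_j^{-1}
\]
to $A_j+sJ$. The added term has norm at most $2\delta_j^{24/25}\le\delta_j^{1/2}$. Since $\rho(\lambda\pm\delta_j^{1/2})=\rho(\lambda)$, \eqref{eq:comp} shows that this system has rotation number $\rho(\lambda)$. Thus
\[
\rot(A_j+sJ)=\rho(\lambda)-\pi\langle k_j,\omega\rangle\qquad\text{for all }|s|\le\delta_j .
\]
By \eqref{eq:rotconst}, the left side can be constant on an interval only if it is zero. So $\rho=\pi\langle k_j,\omega\rangle$ on $G$.

If $j=0$, then $k_j=0$ and $|G|\le2\|\varphi\|_\infty\le2$. If $j\ge1$, minimality gives $|G|\le2\delta_j^{1/3}\le2e^{-c|k_j|^{1/13}}$.

It remains to verify \eqref{eq:sum}. Index the gaps by their labels $k\in\Z^d$, which are distinct by Theorem~\ref{thm:johnson}. From $|\rho(\lambda)-\lambda|\le\|\varphi\|_\infty$ we get $\ell_k\le C(1+|k|)$. From (b) and \eqref{eq:dc} we get $\eta_{kl}\ge c|k-l|^{-4\tau}$. Use $\log(1+x)\le x^\alpha/\alpha$ with $\alpha=1/(100\tau)$, together with (c):
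\[
\log C_k\le\frac12\sum_{l\ne k}\log\left(1+\frac{\gamma_l}{\eta_{kl}}\right)\le C\sum_l\gamma_l^\alpha\,|k-l|^{1/25}\le C(1+|k|)^{1/25}.
\]
Since $1/25<1/13$, part (c) now gives \eqref{eq:sum}.
\end{proof}

\section{Proofs of Main Results}\label{sec:main}

Uniqueness does not require integrability, and holds for distributional solutions. A bounded distributional solution is continuous in time with values in $H^{-2}_{\rm loc}$, so its initial value is well defined.

\begin{prop}\label{prop:uniq}
Let $u,v$ solve \eqref{eq:nls} on $\R\times[0,T]$ with the same initial value. If $u,v,u_x,v_x$ are bounded, then $u=v$.
\end{prop}

\begin{proof}
Put $w=u-v$ and $\chi(x)=\sech(x/R)$, with $R\ge1$. Then $\chi w\in L^\infty_tH^1_x$ and $\partial_t(\chi w)\in L^\infty_tH^{-1}_x$. So $I(t)=\int\chi^2|w|^2\,dx$ is absolutely continuous, and $I(0)=0$. We have $|(\chi^2)'|\le2\chi^2/R$ and $\int\chi^2=2R$, and the nonlinearity is Lipschitz on bounded sets. Therefore
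\[
I'\le2\Im\int(\chi^2)'\,\overline w\,w_x\,dx+CI\le(C+2)I+\frac2{R^2}\int\chi^2|w_x|^2\,dx\le C'I+\frac{C'}R,
\]
with $C'$ independent of $R$. Gronwall's inequality gives $I(t)\le e^{C'T}/R$. Letting $R\to\infty$ yields $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
By Proposition~\ref{prop:approx}, $\varphi=u(\cdot,0)$ for some $u\in\cU$. Proposition~\ref{prop:ap} and Section~\ref{sec:ap} give conclusion (a). Proposition~\ref{prop:uniq} gives conclusion (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:craig}]
By Theorem~\ref{thm:BLY} and Remark~\ref{rem:ac}, $\varphi\in\cR(\sE)$. A summable sequence is square summable, so $\sum_j(1+\eta_{j1})^2C_j^2\gamma_j<\infty$. The gap lengths are bounded, so $\ell_j\le C(1+\eta_{j1})$. Since $C_j\ge1$, condition \eqref{eq:sum} follows, and Theorem~\ref{thm:refl} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
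By Theorem~\ref{thm:direct}, the spectrum $\sE$ satisfies \eqref{eq:sum}, and $L=0$ on $\sE$. By Lemma~\ref{lem:kotani} and Proposition~\ref{prop:approx}, $\varphi_\theta\in\cU_0$ for a.e.\ $\theta$. The set $\cU_0$ is closed, and $\varphi_\theta\to\varphi$ uniformly as $\theta\to0$. Hence $\varphi\in\cU_0$. Conclusion (a) follows from Proposition~\ref{prop:ap} and Section~\ref{sec:ap}, and conclusion (b) from Proposition~\ref{prop:uniq}.
\end{proof}

\end{document}
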